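\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\problem}{\textsc{cds-clearing}}
\newcommand{\FIXP}{\ensuremath{\mathsf{FIXP}}}
\newcommand{\FIXPa}{\ensuremath{\mathsf{FIXP}_a}}
\newcommand{\PPAD}{\ensuremath{\mathsf{PPAD}}}
\DeclareMathOperator{\clip}{clip}

\title{A Short Proof that Clearing Financial Networks with\\ Credit Default Swaps is FIXP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To clear a financial network is to determine what fraction of its obligations each bank can pay. Ioannidis, de Keijzer and Ventre proved that, when the obligations include credit default swaps, exact clearing is \FIXP-complete and finding a point near an exact solution is \FIXPa-complete. We give a short proof of this theorem that starts from the definition of \FIXP\ and uses no other hardness result. The main obstacle in the original proof is that a circuit must be scaled down to fit into recovery rates and then scaled back up. We never scale it back up, because the scaled circuit already computes a damped map with the same fixed points. We then simulate all gates with a single bank construction. The resulting networks are stars of linear size.
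\end{abstract}

\section{Introduction}
The crisis of 2007--2008 showed how quickly the losses of one financial institution can spread to others. A basic step in measuring this risk is the \emph{clearing problem}: given the contracts among a set of banks, find each bank's \emph{recovery rate}, the fraction of its liabilities that it can pay. Eisenberg and Noe \cite{EN01} solved the problem in polynomial time for networks of ordinary debts.

Schuldenzucker, Seuken and Battiston \cite{SSB16} added \emph{credit default swaps} (CDSes) to the model. These are contracts under which one bank pays another in proportion to the default of a third. With CDSes the recovery rates may be irrational, and finding rates that almost satisfy the clearing equations is \PPAD-complete \cite{SSB17}. Such rates can be far from every true solution. Ioannidis, de Keijzer and Ventre \cite{IKV22} therefore considered exact solutions and \emph{strong} approximations, which must lie close to an exact solution. They determined the complexity of both in terms of the class \FIXP\ of Etessami and Yannakakis \cite{EY10}.

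\subsection{Our Contributions}
We give a new proof of this completeness theorem, which is Main Theorem~1 of \cite{IKV22}. The separate results of that paper on which cycles cause irrationality are not treated here.
\begin{quote}
\textbf{Main Theorem (informal).} \emph{In non-degenerate networks with CDSes, exact clearing is \FIXP-complete and strongly approximate clearing is \FIXPa-complete. This holds even if one bank, which can never default, is a party to every contract.}
\end{quote}

\smallskip\noindent\textbf{Significance of Our Results.}
The proof takes about two pages and needs only elementary algebra. It also shows that the difficulty of clearing does not depend on a complicated pattern of counterparties. The problem remains just as hard when every bank trades only with a fully funded central counterparty.

\smallskip\noindent\textbf{Technical and Conceptual Innovations.}
A circuit that defines a problem in \FIXP\ can have doubly exponentially large gate values, whereas recovery rates lie in $[0,1]$. The proof in \cite{IKV22} splits each signal into a positive and a negative part and multiplies both by a factor of order $2^{-2^d}$. This factor has to be divided out after every product and at every output. The natural division gadget is degenerate, so each such division is replaced by $d$ square roots followed by $d$ squarings. Separate networks are then designed for addition, duplication, subtraction, absolute difference, multiplication and square root.

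Two observations let us avoid this machinery.
\begin{enumerate}
\item \emph{The scaling need not be undone.} If every gate carries its own scale factor, then products need no correction. At an output we obtain $qF_i(x)$ in place of $F_i(x)$, for some $q\in(0,1]$. This is enough, because $x_i=(1-q)x_i+qF_i(x)$ is equivalent to $x_i=F_i(x)$, however small $q$ is. We need no square roots and no estimate of the original gate values.
\item \emph{One bank construction is enough.} A bank that trades only with a solvent hub computes a ratio of two affine functions of the other recovery rates, capped at $1$. It reads those rates through CDS references, which take no money from the banks being read. So signals need no duplication, and each gate is verified by a one-line identity.
\end{enumerate}

\smallskip\noindent\textbf{Outline.}
Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:prelim} gives the definitions. The proof is in Section~\ref{sec:fixp}, and Section~\ref{sec:conclusions} concludes.

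\section{Related Work}\label{sec:related}
Arithmetic with recovery rates goes back to \cite{SSB17}. From that work we take the use of a bank too rich to default, and the inverter that turns a rate $r$ into $1-r$. From \cite{IKV22} we keep the overall plan, which is to bound the signals of an arbitrary circuit, simulate its gates, and feed the outputs back to the inputs. Dohn, Hansen and Klinkby \cite{DHK24} evaluate polynomials in financial networks to prove $\exists\mathbb{R}$-completeness of related decision problems. Weak approximation with constant error is studied in \cite{IKV23,DHK24,Cer26}.

Another route to \FIXP-hardness starts from cyclic circuits whose values are already confined to $[0,1]$. Filos-Ratsikas et al.\ \cite{FGHLP23} prove that solving such circuits is \FIXP-complete for the gates $1-u$, $\min\{1,u+v\}$ and $u^2$. Shimizu \cite{Shi26} deduces the same for clipped affine gates together with $1/(1+u)$, using Hua's identity to obtain squares from reciprocals. Our treatment of products is a variant of that idea. One could derive the hardness of clearing by combining Shimizu's theorem with our Lemma~\ref{lem:banks}, but the passage from arbitrary circuits to bounded ones would then be left to the cited results. Lemma~\ref{lem:damp} carries out that passage directly.

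The ingredients of Lemma~\ref{lem:damp} are classical. Keeping a numerator and a denominator for each gate is the standard way of postponing divisions in a circuit, and is used in \cite{EY10}. Averaging a map with the identity is familiar from the iterations of Mann \cite{Man53} and Krasnosel'ski\u{\i} \cite{Kra55}. Liu, Tao and Yan \cite{LTY26} use an update of the same form to avoid a division when they reduce three-player Nash equilibrium to a quadratic fixed point problem. We combine the two devices in order to bound the gate values of an arbitrary circuit.

\section{Model and Preliminaries}\label{sec:prelim}
We use the model of \cite{IKV22}. Throughout, $\clip(y)=\min\{1,\max\{0,y\}\}$.

\subsection{Financial Systems}
A \emph{financial system} has a finite set $N$ of banks, and bank $i$ has external assets $e_i\in\mathbb{Q}_{\ge0}$. There are two kinds of contract, each with a non-negative rational \emph{notional}. A notional of zero means that the contract is absent. Under a \emph{debt contract}, the debtor $i$ owes the creditor $j\ne i$ the notional $c_{i,j}$. Under a \emph{CDS} with notional $c_{i,j}^k$, the debtor $i$ owes the creditor $j$ the amount $(1-r_k)c_{i,j}^k$, where $r_k$ is the recovery rate of the \emph{reference bank} $k$. The three banks of a CDS must be distinct.

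Given recovery rates $r\in[0,1]^N$, the liabilities and assets of bank $i$ are
\[
l_{i,j}(r)=c_{i,j}+\sum_{k}(1-r_k)c_{i,j}^k,\qquad
l_i(r)=\sum_j l_{i,j}(r),\qquad
a_i(r)=e_i+\sum_j r_j\,l_{j,i}(r).
\]

\begin{definition}
The vector $r$ is \emph{clearing} if every bank $i$ has $r_i=\min\{1,a_i(r)/l_i(r)\}$ when $l_i(r)>0$, and $r_i=1$ when $l_i(r)=0$.
\end{definition}

\begin{definition}
A system is \emph{non-degenerate} if each CDS debtor has positive external assets or owes a positive debt, and each reference bank owes a positive debt.
\end{definition}

The problem \problem\ asks for a clearing vector of a given non-degenerate system. We call a system a \emph{star} if one bank, the \emph{hub}, is the debtor or the creditor of every contract, and its external assets exceed the total notional of the contracts in which it is the debtor.

\subsection{Approximation and Complexity}
A \emph{circuit} is an acyclic arrangement of input gates, rational constants and binary gates from $\{+,-,*,\max,\min\}$, with designated outputs. Its \emph{size} is its number of gates, counting inputs and constants. We identify each gate with the function of the inputs that it computes.

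An \emph{SL-reduction} between search problems maps instances to instances in polynomial time. From any solution $y$ of the new instance it recovers a solution of the old one, each coordinate having the form $\alpha y_j+\beta$. The index $j$ and the rationals $\alpha,\beta$ are computed from the instance in polynomial time.

\begin{definition}[\cite{EY10}]\label{def:fixp}
A search problem is in \FIXP\ if it SL-reduces to finding a fixed point of a map $F:[0,1]^n\to[0,1]^n$ given by a circuit.
\end{definition}

The reduction in \cite{IKV22} starts from this same form of the definition. Remark~\ref{rem:variants} discusses other forms.

In the \emph{strong approximation version} of a problem we are also given a rational $\epsilon>0$ in binary, and we seek a rational point at $\ell_\infty$-distance less than $\epsilon$ from some solution. The class \FIXPa\ consists of these versions of the problems in \FIXP. An SL-reduction also reduces one strong approximation version to the other: divide $\epsilon$ by the maximum of $1$ and the numbers $|\alpha|$.

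\section{FIXP-Completeness of CDS-Clearing}\label{sec:fixp}

\begin{theorem}\label{thm:main}
The exact version of \problem\ is complete for \FIXP, and the strong approximation version is complete for \FIXPa. Both statements remain true for stars.
\end{theorem}

Hardness follows from three lemmas. The first bounds the gate values, the second describes equations that stars can solve, and the third writes a bounded circuit in terms of those equations. All three constructions run in polynomial time.

\subsection{Bounding the Circuit}
Call a circuit \emph{bounded} if all its gates take values in $[-1,1]$ on every input from $[0,1]^n$.

\begin{lemma}\label{lem:damp}
Given a circuit of size $s$ for $F:[0,1]^n\to[0,1]^n$, we can construct a bounded circuit of size $O(s)$ for a map $G:[0,1]^n\to[0,1]^n$ with the same fixed points as $F$.
\end{lemma}

\begin{proof}
For each gate $g$ of the given circuit, in topological order, we build gates $p_g$ and $q_g$ such that, everywhere on $[0,1]^n$,
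\begin{equation}\label{eq:invariant}
p_g=q_g\,g,\qquad |p_g|\le1,\qquad 0<q_g\le1.
\end{equation}
They are defined as follows, where $\circ$ is any of $+,-,\max,\min$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l}
g & p_g & q_g\\ \hline
\text{input }x_i & x_i & 1\\
\text{constant }c & \text{the constant }c/(1+|c|) & \text{the constant }1/(1+|c|)\\
u*v & p_up_v & q_uq_v\\
u\circ v & (\tfrac12p_uq_v)\circ(\tfrac12p_vq_u) & \tfrac12q_uq_v
\end{array}
\]
In the first three rows \eqref{eq:invariant} is immediate. In the last row the two operands equal $q_gu$ and $q_gv$, and $\circ$ commutes with multiplication by a positive number, so $p_g=q_gg$. Both operands lie in $[-\frac12,\frac12]$, so $|p_g|\le1$. All intermediate gates are products of numbers in $[-1,1]$.

If $g$ is the $i$th output gate of the given circuit, let the $i$th new output be
\[
G_i(x)=(1-q_g)\,x_i+p_g=(1-q_g)\,x_i+q_gF_i(x).
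\]
This is a convex combination of $x_i$ and $F_i(x)$, so it lies in $[0,1]$, as do $1-q_g$ and $(1-q_g)x_i$. Hence the new circuit is bounded. Finally, $G_i(x)-x_i=q_g\,(F_i(x)-x_i)$ with $q_g>0$, so $F$ and $G$ have the same fixed points.
\end{proof}

The values $q_g$ may be doubly exponentially small. This costs nothing, since the reduction writes down only the gates that compute them.

\subsection{Banks as Ratios}
\begin{definition}
A \emph{ratio system} has variables $z_1,\dots,z_m\in[0,1]$ and, for each $i$, one equation
\begin{equation}\label{eq:ratio}
z_i=\min\{1,\,A_i(z)/L_i(z)\}.
\end{equation}
Here $A_i$ and $L_i$ are affine functions with rational coefficients that do not involve $z_i$, and $A_i\ge0$ and $L_i>0$ on all of $[0,1]^m$.
\end{definition}

\begin{lemma}\label{lem:banks}
Given a ratio system with $m$ variables, we can construct a non-degenerate star with $2m+1$ banks such that $r\mapsto(r_1,\dots,r_m)$ is a bijection from its clearing vectors to the solutions of the system.
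\end{lemma}

\begin{proof}
The banks are $1,\dots,m$, their \emph{mirrors} $\bar1,\dots,\bar m$, and a hub $h$. Put $z_{\bar\jmath}=1-z_j$. In $A_i$ and $L_i$, rewrite each term $\gamma z_j$ as $\gamma(1-z_{\bar\jmath})$ if $\gamma>0$, and as $\gamma+|\gamma|(1-z_j)$ if $\gamma<0$. This gives
\[
A_i=\alpha_i+\sum_k\alpha_{ik}(1-z_k),\qquad
L_i=\lambda_i+\sum_k\lambda_{ik}(1-z_k),
\]
where $k$ ranges over the banks other than $i$, $\bar\imath$ and $h$, and $\alpha_{ik},\lambda_{ik}\ge0$. The constants $\alpha_i$ and $\lambda_i$ are the minima of $A_i$ and $L_i$ on the cube, so $\alpha_i\ge0$ and $\lambda_i>0$. The contracts are as follows (Figure~\ref{fig:star}).
\begin{itemize}
\item Bank $i$ has external assets $\alpha_i$ and owes the hub a debt of $\lambda_i$. For each $k$ there are two CDSes with reference $k$: one from the hub to $i$ with notional $\alpha_{ik}$, and one from $i$ to the hub with notional $\lambda_{ik}$.
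\item Bank $\bar\imath$ has no external assets and owes the hub a debt of $1$. There is a CDS from the hub to $\bar\imath$ with reference $i$ and notional $1$.
\item The hub has external assets $1+m+\sum_{i,k}\alpha_{ik}$, which is more than it can ever owe.
\end{itemize}
Every CDS involves three distinct banks. The hub has positive external assets and is not a reference bank, and every other bank owes a positive debt. So the system is a non-degenerate star.

The clearing condition of the hub is $r_h=1$. Given this, the condition of $\bar\imath$ is $r_{\bar\imath}=1-r_i$. Given these, bank $i$ has assets $A_i(r_1,\dots,r_m)$ and liabilities $L_i(r_1,\dots,r_m)$, so its condition is \eqref{eq:ratio}.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[bank/.style={circle,draw=black!50,very thick,minimum size=8mm}]
\node[bank] (m) at (-4.5,0) {$\bar\imath$};
\node[bank] (h) at (0,0) {$h$};
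\node[bank] (i) at (4.5,0) {$i$};
\node[teal] at (5.25,0) {$\alpha_i$};
\draw[orange,very thick,->] (h) to[bend right=25] node[above,black]{$1$, reference $i$} (m);
\draw[blue,very thick,->] (m) -- node[below,black]{$1$} (h);
\draw[orange,very thick,->] (h) to[bend left=30] node[above,black]{$\alpha_{ik}$, reference $k$} (i);
\draw[blue,very thick,->] (i) -- node[above,black]{$\lambda_i$} (h);
\draw[orange,very thick,->] (i) to[bend left=30] node[below,black]{$\lambda_{ik}$, reference $k$} (h);
\end{tikzpicture}
\caption{The contracts for the variable $z_i$. Arcs point from debtor to creditor. Straight blue arcs are debts and curved orange arcs are CDSes.}
\label{fig:star}
\end{figure}

\subsection{Gates as Ratios}
\begin{lemma}\label{lem:gates}
Given a bounded circuit of size $s$ for $G:[0,1]^n\to[0,1]^n$, we can construct a ratio system with $O(s)$ variables, the first $n$ being $x_1,\dots,x_n$, such that projection onto $x$ is a bijection from its solutions to the fixed points of $G$.
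\end{lemma}

\begin{proof}
Let $\varphi$ be an affine function of the variables that is at most $5$ on the unit cube. With a fresh variable $y$, the two equations
\begin{equation}\label{eq:clip}
y=\min\{1,\,1-\varphi/5\},\qquad z=\min\{1,\,5(1-y)\}
\end{equation}
have the form \eqref{eq:ratio}. The first says that $5(1-y)=\max\{0,\varphi\}$, and the second then says that $z=\clip(\varphi)$. To \emph{impose} $z=\clip(\varphi)$ will mean to add this pair of equations.

We represent each gate $g$ by a variable $z_g$ with intended value $(1+g(x))/2$. Go through the gates in topological order. If $g$ has operands $u$ and $v$, write $a=z_u$ and $b=z_v$. Add the fresh auxiliary variables listed below, and impose $z_g=\clip(\varphi_g)$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l}
g & \text{auxiliary equations} & \varphi_g\\ \hline
\text{input }x_i & & (1+x_i)/2\\
\text{constant }c & & (1+c)/2\\
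u\pm v & & a\pm(b-\tfrac12)\\
\max\{u,v\} & w=\min\{1,\,1+a-b\} & a+(1-w)\\
\min\{u,v\} & w=\min\{1,\,1+a-b\} & b-(1-w)\\
u*v & w=(1-b)/(1+b),\quad t=a/(1+w) & 4t-3a-b+1
\end{array}
\]
Finally, for each $i$, impose $x_i=\clip(2z_g-1)$, where $g$ is the $i$th output gate.

This is a ratio system. On the unit cube every clipped function is at most $5$, all numerators are non-negative, and all denominators are at least $1$. The two quotients in the last row are at most $1$, so capping them at $1$ changes nothing. No variable occurs on the right of its own equation.

Fix $x\in[0,1]^n$ and set aside the $n$ equations with left-hand sides $x_1,\dots,x_n$. The remaining equations define each of the other variables from $x$ and earlier variables, so they have exactly one solution. We show by induction that $z_g=(1+g(x))/2$ in this solution. Since the circuit is bounded, this value lies in $[0,1]$, so it suffices to check that $\varphi_g$ equals it. Let $a=(1+u)/2$ and $b=(1+v)/2$.
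\begin{itemize}
\item The first three rows are immediate.
\item For $\max$ and $\min$ we have $1-w=\max\{0,b-a\}$. So $\varphi_g$ is $\max\{a,b\}$ or $\min\{a,b\}$ respectively, as required.
\item For a product, $1+w=2/(1+b)$, so $2t=a+ab$. Hence $\varphi_g=2ab-a-b+1=(1+uv)/2$.
\end{itemize}
The $n$ equations set aside now read $x_i=\clip(G_i(x))=G_i(x)$. Thus $x$ extends to a solution exactly when $G(x)=x$, and the extension is unique.
\end{proof}

\subsection{Completing the Proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Membership.} Given a non-degenerate system, define a self-map $\Phi$ of $[0,1]^N$ as follows. If bank $i$ is the debtor of no contract, its clearing condition is $r_i=1$, and we put $\Phi_i(r)=1$. Otherwise put
\[
\Phi_i(r)=\clip(r_i+\delta_i),\qquad\text{where }\delta_i=a_i(r)-r_i\,l_i(r).
\]
A circuit for $\Phi$ can be written down in polynomial time. Since $\delta_i\ge0$ whenever $r_i=0$, we have $\Phi_i(r)=r_i$ exactly when either $\delta_i=0$, or $\delta_i>0$ and $r_i=1$. If $l_i(r)>0$, this says that $r_i=\min\{1,a_i(r)/l_i(r)\}$. If $l_i(r)=0$, then $i$ owes no debt and so is a CDS debtor. Non-degeneracy gives $\delta_i\ge e_i>0$, and the condition says that $r_i=1$. Hence the fixed points of $\Phi$ are the clearing vectors, and the two versions of the problem lie in \FIXP\ and \FIXPa.

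\emph{Hardness.} Given a circuit of size $s$ for $F:[0,1]^n\to[0,1]^n$, apply Lemmas~\ref{lem:damp}, \ref{lem:gates} and~\ref{lem:banks} in this order. In polynomial time we obtain a non-degenerate star with $O(s)$ banks for which $r\mapsto(r_1,\dots,r_n)$ is a bijection from the clearing vectors to the fixed points of $F$. This is an SL-reduction, so the problem is \FIXP-hard. The same projection sends a point within $\epsilon$ of a clearing vector to a point within $\epsilon$ of a fixed point of $F$, so the strong approximation version is \FIXPa-hard.
\end{proof}

\begin{remark}\label{rem:variants}
Etessami and Yannakakis \cite{EY10} show that \FIXP\ does not change if Definition~\ref{def:fixp} allows division gates, rational polytopes as domains, or root gates. Our reduction handles the first two without appeal to their result. For a gate $g=u/v$, where $v$ vanishes nowhere on the cube, add the row $p_g=p_up_vq_v$, $q_g=q_up_v^2$ to the table of Lemma~\ref{lem:damp}. It satisfies \eqref{eq:invariant}, and the rest of the proof is unchanged.

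For a polytope $D$, find a relative interior point by linear programming and translate it to the origin. Then $D=\{y\in V:\langle b_j,y\rangle\le1\text{ for all }j\}$ for a rational subspace $V$ and rational vectors $b_j$. If $P$ is the orthogonal projection onto $V$, the map $\pi(y)=Py/\max\{1,\max_j\langle b_j,Py\rangle\}$ retracts $\mathbb{R}^n$ onto $D$. So $F\circ\pi$ is a self-map of any box containing $D$ and has the same fixed points as $F$. An affine change in each coordinate turns the box into the unit cube.
\end{remark}

\section{Conclusions}\label{sec:conclusions}
We have derived the \FIXP-completeness of clearing from two elementary facts: damping a map preserves its fixed points, and a bank trading with a solvent hub computes a capped ratio of affine functions. Lemma~\ref{lem:damp} does not involve financial networks, so it can serve as the first step of other \FIXP-hardness proofs in which the variables are probabilities, prices or rates.

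In our stars, the only CDS debtors besides the hub are the two auxiliary banks of each product gate, and each of them is the debtor of a single CDS. If the hub is the only CDS debtor in a star, then all other liabilities are constant and the clearing equations are piecewise linear, which places the problem in \PPAD\ by \cite{EY10}. It would be interesting to know the complexity of exact clearing in stars with a bounded number of CDS debtors.

\end{document}
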